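\documentclass{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\title{On flat tops and zero exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\beginpf{\noindent \emph{Proof: }}
\newcommand\eprf{\hfill$\Box$\medskip}
\newcommand\R{\mathbb{R}}
\newcommand\dist{\mathrm{dist}}
\newcommand\Crit{\mathrm{Crit}}
\newcommand\intr{\mathrm{int}\,}
\newcommand\omu{{\overline{\mu}}}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Dobbs proved that if a piecewise monotone $C^{1+\epsilon}$ interval map $f$ has an ergodic, absolutely continuous, invariant probability measure with positive Lyapunov exponent, then $\log|Df|$ is Lebesgue-integrable on the support of the measure. We remove the hypothesis on the exponent for a class of multimodal maps which contains all S-unimodal maps, however flat or recurrent the critical point. This answers a question of Thunberg. The hypothesis cannot be removed for arbitrary $C^\infty$ unimodal maps. When it is kept, piecewise monotonicity is unnecessary.
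\end{abstract}

\section{Introduction}

Much of the ergodic theory of interval maps rests on geometric bounds which degenerate as the order of a critical point tends to infinity. Pesin theory needs no such bounds, but it applies only once the Lyapunov exponent is known to be positive. We show that, for a wide class of maps with flat critical points, absolute continuity of an ergodic measure already forces a positive exponent. The main statements are Theorems \ref{thm:main}, \ref{thm:examples} and \ref{thm:positive}.

\subsection{Flat critical points and absolute continuity}

An \emph{acip} is an invariant Borel probability measure which is absolutely continuous with respect to Lebesgue measure. For S-unimodal maps without sinks and with a non-recurrent critical point, Benedicks and Misiurewicz (\cite{BM}) proved that the existence of an acip is equivalent to
\begin{equation}\label{eqn:int}
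\int \log|Df(x)|\,dx > -\infty
\end{equation}
(see \cite{Zw, CT} for finer properties of such maps). Recurrent flat critical points were studied by Thunberg (\cite{Th}), in families with a critical point of the form $\exp(-|x|^{-\alpha})$, $\alpha<1/8$. For a critical point of this form, (\ref{eqn:int}) fails precisely when $\alpha\geq1$, and Thunberg raised the question of whether an acip is then impossible.

The result closest to ours is Theorem 1 of Dobbs (\cite{Do}). It says that if $f$ is piecewise monotone and $C^{1+\epsilon}$, and $\mu$ is an ergodic acip \emph{with positive Lyapunov exponent}, then $\mu$ is supported on finitely many intervals, over which (\ref{eqn:int}) holds. This leaves acips whose exponent is not positive. For S-unimodal maps with a non-flat critical point there are none (\cite{BL, Ma}). For flat critical points the problem is left open in \cite{Do}, and the later work we know of (for example \cite{Do2, De}) again concerns positive exponents.

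We solve this problem for \emph{admissible} maps, which are defined in Section \ref{sec:def}. They include
\begin{itemize}
\item every $C^2$ unimodal map with non-positive Schwarzian derivative on some punctured neighbourhood of its critical point;
\item every $C^2$ map with finitely many critical points, all interior, each of which is non-flat or of the form $\pm\exp(-|x|^{-\alpha})$, $\alpha>0$, in $C^2$ coordinates.
\end{itemize}
Here \emph{unimodal} means that there is exactly one critical point and that it is a turning point. Nothing is assumed about symmetry, critical orbits, periodic attractors or wandering intervals.

Call an invariant measure \emph{aperiodic} if it gives no mass to the set of periodic points. Every ergodic acip is aperiodic. For non-ergodic acips the condition is needed, since $f$ could be the identity on a subinterval.

\begin{thm}\label{thm:main}
Let $f:I\to I$ be admissible and let $\mu$ be an aperiodic acip. Then $\mu$ is a convex combination of ergodic acips, no more numerous than the turning points of $f$. Each of them has positive entropy and positive Lyapunov exponent, and has a turning point in the interior of its support.

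The support of $\mu$ consists of finitely many intervals. On these the density of $\mu$ is bounded away from zero and (\ref{eqn:int}) holds.
\end{thm}

Thunberg's question now has a complete answer.

\begin{cor}\label{cor:thunberg}
Let $f$ be an admissible unimodal map with $\int_I\log|Df|\,dx=-\infty$. Then every acip of $f$ is carried by periodic points, and none is ergodic. If $f$ is also $C^3$ with negative Schwarzian derivative away from the critical point, then $f$ has no acip. This is so for every unimodal map of the form
$$
x\mapsto a-b\exp(-|x|^{-\alpha}),\qquad \alpha\geq1.
$$
\end{cor}
\beginpf
An acip not carried by periodic points yields, on restricting and normalising, an aperiodic one. By Theorem \ref{thm:main}, $\log|Df|$ is then integrable near the critical point, hence on $I$, contrary to hypothesis.

Suppose $Sf<0$. At an accumulation point of fixed points of $f^n$ we would have $Df^n=1$ and $D^2f^n=D^3f^n=0$, so $Sf^n=0$, which is impossible. Thus there are only countably many periodic points, and they carry no acip. For the maps displayed,
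$$
Sf(x)=\frac{1-\alpha^2}{2x^2}-\frac{\alpha^2}{2}|x|^{-2\alpha-2}<0,
$$
and $\log|Df(x)|+|x|^{-\alpha}$ is integrable.
\eprf

\subsubsection{On sharpness and scope}

Admissibility asks for $C^2$ smoothness away from the critical points and for some regularity in the way the derivative vanishes. Neither can be dropped.

\begin{thm}\label{thm:examples}
There are unimodal maps $f_1$ and $f_2$, each having an ergodic acip with zero entropy and zero Lyapunov exponent whose support is a Cantor set, with the following properties, $c$ denoting the critical point.
\begin{enumerate}
\item The map $f_1$ is $C^\infty$. For every $\alpha>0$ one has $|Df_1(x)|\leq\exp(-|x-c|^{-\alpha})$ near $c$. The Lebesgue integral of $\log|Df_1|$ over the Cantor set is $-\infty$.
\item The map $f_2$ is $C^{1+\epsilon}$ for every $\epsilon<1$, and $f_2(x)=f_2(c)-\exp(-1/|x-c|)$ near $c$.
\end{enumerate}
\end{thm}

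So the acips with zero exponent envisaged in \cite{Do} do occur, and both conclusions of Dobbs' theorem can fail for them. The first example is in the spirit of Misiurewicz's $C^\infty$ map with an attracting Cantor set of positive measure (\cite{Mi}; compare \cite{Ha}). We must also arrange that the invariant measure be absolutely continuous and that the integral diverge. The second example is built from Denjoy's (\cite{Dj}).

Admissibility imposes a uniform version of the Schwarzian condition at all critical points except possibly one turning point. We do not know whether more exceptions can be allowed. We prove nothing about ergodicity of Lebesgue measure, nor about the conjecture in \cite{Do} that, for $\alpha\geq1$, almost every parameter is hyperbolic.

\subsection{Maps with infinitely many turning points}

Piecewise monotonicity is used in \cite{Do} to produce a finite generating partition, so that Ledrappier's entropy argument (\cite{Le}) can be applied. Whether the hypothesis can be avoided is also left open there. Delplanque (\cite{De}) has since constructed acips with positive exponent for smooth maps which need not be piecewise monotone. The next result, whose proof does not use entropy, covers all such measures. We write
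$$
\chi(x):=\lim_{n\to\infty}\frac1n\log|Df^n(x)|\in[-\infty,\infty);
$$
the limit exists almost everywhere for each invariant probability measure.

\begin{thm}\label{thm:positive}
Let $f:I\to I$ be any $C^{1+\epsilon}$ map, and let $\mu$ be an acip with $\chi>0$ $\mu$-almost everywhere. Then $\mu$ is a finite or countable convex combination of ergodic acips. The support of each of these consists of finitely many intervals, on which its density is bounded away from zero and (\ref{eqn:int}) holds.
\end{thm}

\subsection{Structure of the paper}

Admissible maps are introduced in Section \ref{sec:def}, and their cross-ratio distortion is estimated in Section \ref{sec:dist}. In Section \ref{sec:mid} we find small intervals whose midpoints cannot come back without hitting a critical point. These are used in Section \ref{sec:ent}, the core of the paper, to show that aperiodic acips have positive entropy. Theorems \ref{thm:positive} and \ref{thm:main} are proved in Section \ref{sec:dens}. The examples occupy Section \ref{sec:ex}.

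\section{Definition of admissible maps}\label{sec:def}

Throughout, $I$ is a compact interval, $|A|$ is the Lebesgue measure of $A$, $B(x,r)=(x-r,x+r)$, and $\Crit$ is the set of zeros of $Df$. The \emph{distortion} of a diffeomorphism $g$ is $\sup_{x,y}|Dg(x)|/|Dg(y)|$. We say that a $C^1$ diffeomorphism $h$ between intervals has \emph{non-positive Schwarzian derivative} if $|Dh|^{-1/2}$ is convex. For $h$ of class $C^3$ this means that
$$
Sh:=\frac{D^3h}{Dh}-\frac32\left(\frac{D^2h}{Dh}\right)^2\leq0.
$$

\begin{dfn}\label{dfn:tame}
A critical point $c\in\intr I$ is \emph{tame} if, on each side of $c$, there is a compact interval $Q$ with endpoint $c$ on which
\begin{equation}\label{eqn:form}
f=\psi\circ P_\ell\circ h\circ\phi,
\end{equation}
where
\begin{itemize}
\item $\phi:Q\to[0,1]$ and $\psi:[0,1]\to f(Q)$ are $C^2$ diffeomorphisms and $\phi(c)=0$;
\item $h$ is an increasing homeomorphism of $[0,1]$ whose restriction to $(0,1]$ is a diffeomorphism with non-positive Schwarzian derivative;
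\item $P_\ell(t)=t^\ell$ for some real $\ell\geq1$.
\end{itemize}
It is \emph{strictly tame} if one can take $\ell>1$ on both sides.
\end{dfn}

\begin{dfn}
A $C^{1+\epsilon}$ map $f:I\to I$ is \emph{admissible} if it has finitely many critical points, all interior and tame, it is $C^2$ on $I\setminus\Crit$, and the critical points are strictly tame with the possible exception of one turning point.
\end{dfn}

Taking $h$ to be the identity gives the non-flat critical points. Suppose next that $f$ is $C^3$ on a punctured neighbourhood of an isolated critical point $c$, and that there
$$
Sf\leq-\sigma\left(\frac{Df}{f-f(c)}\right)^2.
$$
Then $c$ is tame if $\sigma=0$ and strictly tame if $\sigma>0$. Indeed, the Schwarzian derivative of $|f-f(c)|^{1/\ell}$ is $Sf+\frac12(1-\ell^{-2})(Df/(f-f(c)))^2$, so we may take $\phi$ and $\psi$ affine.

If $|f-f(c)|=e^{-\Phi}$, then $Sf=S\Phi-\frac12(D\Phi)^2$. Hence $c$ is strictly tame whenever $S\Phi/(D\Phi)^2\to0$ at $c$. With $c=0$, this covers $\Phi=|x|^{-\alpha}$ for $\alpha>0$, $\Phi=|\log|x||^\beta$ for $\beta>1$, and $\Phi=e^{1/|x|}$.

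Since the endpoints of $I$ are not critical, an admissible map extends, without new critical points, to an admissible map of a larger interval which sends the boundary into itself. An acip remains an acip, with the same entropy. In Sections \ref{sec:dist}--\ref{sec:ent} we therefore assume that $f$ is admissible and that $f(\partial I)\subset\partial I$.

\begin{dfn}
A \emph{chain} is a sequence $T_0,\ldots,T_n$ of open intervals in $I$ such that $T_j$ is a connected component of $f^{-1}(T_{j+1})$ for each $j<n$. Its \emph{multiplicity} is the largest number of indices $j$ for which the $T_j$ have a point in common. It is \emph{diffeomorphic} if none of $T_0,\ldots,T_{n-1}$ meets $\Crit$.
\end{dfn}

In any chain $f(\partial T_j)\subset\partial T_{j+1}$, so in a diffeomorphic chain each $T_j$ is mapped diffeomorphically onto the next.

\section{Cross-ratio estimates}\label{sec:dist}

Let $T$ and $M\subset\intr T$ be non-degenerate compact intervals, and let $L,R$ be the components of $T\setminus M$. For a diffeomorphism $g$ defined on $T$, put $s(A):=|g(A)|/|A|$ and
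$$
\Delta(g,T,M):=\log\frac{s(T)\,s(M)}{s(L)\,s(R)}.
$$
This quantity is additive under composition. We use three classical facts (\cite{dMvS}, Chapter IV).
\begin{itemize}
\item[(D1)] If $|Dg|^{-1/2}$ is convex then $\Delta(g,T,M)\geq0$, with strict inequality if the convexity is strict.
\item[(D2)] If $g$ is a $C^2$ diffeomorphism on a compact interval, then $\Delta(g,T,M)$ is bounded, and is $o(|T|)$, uniformly, as $|T|\to0$.
\item[(D3)] (Koebe principle, \cite{dMvS}, Theorem IV.1.2.) Let $g$ be a $C^1$ diffeomorphism on an interval $H$ with $\Delta(g,T,M)\geq-C$ for all $M\subset T\subset H$. If $J\subset H$ is an interval and both components of $g(H\setminus J)$ have length at least $\eta|g(J)|$, then the distortion of $g$ on $J$ is bounded in terms of $C$ and $\eta>0$.
\end{itemize}
To see (D1) at this level of smoothness, note that convexity gives
$$
\frac{Dg(x)Dg(y)}{(g(x)-g(y))^2}\leq\frac1{(x-y)^2},
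$$
and that the integral of the right-hand side over $L\times R$ is $\log(1+\frac{|L||R|}{|T||M|})$. For (D2), expand the $C^1$ function $\log\left|\frac{g(x)-g(y)}{x-y}\right|$ to first order about a point of the diagonal; the constant and linear terms cancel in $\Delta$.

\begin{lem}\label{lem:omega}
There is a bounded non-decreasing function $\omega\geq0$, with $\omega(t)\to0$ as $t\to0$, such that $\Delta(f,T,M)\geq-|T|\,\omega(|T|)$ whenever $T\cap\Crit=\emptyset$.
\end{lem}
\beginpf
Choose $\delta>0$ so that each of the intervals $Q$ in Definition \ref{dfn:tame} is longer than $3\delta$. If $T\subset Q$, the factors $h$ and $P_\ell$ in (\ref{eqn:form}) contribute non-negative amounts to $\Delta$, by (D1). The factors $\phi$ and $\psi$ are covered by (D2), since $|\psi^{-1}(f(T))|=O(|T|)$. If $\dist(T,\Crit)\geq\delta$, then (D2) applies to $f$ itself. Every $T$ with $|T|\leq2\delta$ is of one of these two kinds.

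It remains to bound $\Delta$ from below by a constant when $|T|>2\delta$. There is an $m>0$ such that $s(A)\geq m$ for each interval $A$ having a point at distance at least $\delta$ from $\Crit$. In particular $s(T)\geq m$. If $s(M)\geq m$ as well, then $\Delta\geq2\log(m/\|Df\|_\infty)$. Otherwise $M$ lies in some $Q$, within $\delta$ of its critical endpoint $c$. Let $R$ be the component of $T\setminus M$ further from $c$. Then $s(R\cap Q)\geq m$, so
$$
\Delta(f,T,M)\geq\Delta(f,T\cap Q,M)+2\log(m/\|Df\|_\infty),
$$
and we are back in the first case.
\eprf

\begin{lem}\label{lem:koebe}
Let $T_0,\ldots,T_n$ be a diffeomorphic chain of multiplicity at most $N$. Let $J\subset T_0$ be an interval such that both components of $T_n\setminus f^n(J)$ have length at least $\eta|f^n(J)|$. Then the distortion of $f^n$ on $J$ is bounded in terms of $f$, $N$ and $\eta$.
\end{lem}
\beginpf
By Lemma \ref{lem:omega}, (D3) applies with $C=N|I|\,\omega(|I|)$.
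\eprf

At a strictly tame critical point there is a definite gain.

\begin{lem}\label{lem:gain}
Let $c$ be strictly tame and let $K>1$. There is a $\kappa>0$ with the following property. Let $H$ be an open interval with endpoint $c$ and $H\cap\Crit=\emptyset$, and let $M\subset T\subset H$. Suppose that $|f(H)|<\kappa$, and that the endpoints of $f(T)$ and $f(M)$ cut $f(H)$ into five pieces, each of length at least $|f(H)|/K$. Then $\Delta(f,T,M)\geq\kappa$.
\end{lem}
\beginpf
If $|f(H)|$ is small then $H$ is small and lies in one of the intervals $Q$. The images of the five pieces under $\psi^{-1}$ subdivide an interval with endpoint $0$ in bounded proportions. Up to scaling, such subdivisions form a compact set. The contribution of $P_\ell$ to $\Delta$ is a scale-invariant continuous function of the subdivision. It is positive by (D1), since $\ell>1$, so it is bounded away from zero. The contribution of $h$ is non-negative, and those of $\phi$ and $\psi$ tend to zero with $|f(H)|$.
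\eprf

\section{Non-returning midpoints}\label{sec:mid}

In this section $\mu$ is any aperiodic invariant probability measure. Note that it has no atoms. We begin with a form of Kac's lemma.

\begin{lem}\label{lem:kac}
Let $U$ and $A$ be Borel sets, and let $\tau\geq1$ be the first return time to $U$. Then
$$
\sum_{j\geq1}\mu\left(\{y\in U:\tau(y)\geq j,\ f^j(y)\in A\}\right)\leq\mu(A).
$$
The first return map $f_U$ preserves the restriction of $\mu$ to $U$.
\end{lem}
\beginpf
Call the sets on the left $A_j$. For $1\leq j\leq m$, the sets $f^{-(m-j)}(A_j)$ lie in $f^{-m}(A)$. They are pairwise disjoint, because $m-j$ is the last time before $m$ at which their points visit $U$. This gives the inequality. For $A\subset U$ it reads $\mu(f_U^{-1}(A))\leq\mu(A)$. The same holds for $U\setminus A$, and $f_U$ is defined almost everywhere on $U$, so there is equality.
\eprf

\begin{lem}\label{lem:window}
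Almost every point, with respect to $\mu$, lies in arbitrarily small open intervals $W\subset I$ whose midpoint $p$ has the following property:
\begin{equation}\label{eqn:mid}
\mbox{if $n\geq1$ and $f^n(p)\in W$, then $Df^n(p)=0$.}
\end{equation}
\end{lem}
\beginpf
Let $P:=\partial I\cup\bigcup_{m\geq0}f^{-m}(\Crit)$. Each component of $I\setminus\overline P$ is mapped monotonically into such a component. If one of them had positive measure, some $f^{2n}$ would map it increasingly into itself. A recurrent point of an increasing map is fixed, so this contradicts aperiodicity. Thus $\mu(\overline P)=1$. Discarding a countable set, we need only consider points $x\notin P$ which are accumulated by $P$ from both sides.

List $P$ without repetition as $p_1,p_2,\ldots$, starting with $\partial I$ and continuing in order of the time taken to reach $\Crit$. This is possible because each $f^{-m}(\Crit)$ is finite. For $k\geq3$ put
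$$
\delta_k:=\min_{j<k}|p_k-p_j|,\qquad W_k:=B(p_k,\delta_k).
$$
As $I$ is bounded, $\delta_k\to0$. If $n\geq1$ and $Df^n(p_k)\neq0$, then $f^n(p_k)$ reaches $\Crit$ sooner than $p_k$ does. It is therefore some $p_j$ with $j<k$, and is not in $W_k$. So each $W_k$ satisfies (\ref{eqn:mid}).

It suffices to show, for each $k_0\geq2$, that only finitely many of our points $x$ lie outside $\bigcup_{k>k_0}W_k$. Let $H_k(x)$ be the component of $I\setminus\{p_1,\ldots,p_k\}$ containing such a point $x$, and let $k>k_0$. If $p_k\notin H_{k-1}(x)$, then $H_k(x)=H_{k-1}(x)$. If $p_k\in H_{k-1}(x)$, it cuts this interval in two, and $H_k(x)$ is the strictly longer piece, because $x\notin W_k$. Hence $H_{k_0}(x)$ determines all later $H_k(x)$, whose intersection is $\{x\}$. There are finitely many choices for $H_{k_0}(x)$.
\eprf

\section{Positive entropy}\label{sec:ent}

\begin{prop}\label{prop:entropy}
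Every aperiodic acip of an admissible map has positive entropy.
\end{prop}

The proof takes up this section. If the entropy vanishes then $\log|Df|$ is a coboundary, so near a Lebesgue point of the density, returns with bounded distortion are almost isometries. This use of density points comes from Katznelson's work on circle maps (\cite{Ka}); de Faria and Guarino (\cite{dFG}) combine it with the real bounds for non-flat critical circle maps.

We have no real bounds. Instead, we show that the first return map to a small interval is close to an interval exchange, with two branches meeting at the point $p$ of Lemma \ref{lem:window}. Each of the two is prevented from extending by a critical point. A strictly tame critical point would distort the branch too much, while a single turning point cannot obstruct both branches.

\begin{lem}\label{lem:cobound}
Let $\mu$ be an acip, with density $\rho$ and zero entropy, of a $C^1$ map $f$ with finitely many critical points. There is a Borel set $E$ with $\mu(E)=1$ and $f(E)\subset E$, on which $0<\rho<\infty$ and
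\begin{equation}\label{eqn:cobound}
|Df^n|=\frac{\rho}{\rho\circ f^n}\quad\mbox{for all $n\geq1$.}
\end{equation}
\end{lem}
\beginpf
Zero entropy implies that every Borel set agrees, modulo $\mu$, with a set of the form $f^{-1}(A)$ (\cite{Wa}, Corollary 4.14.3). Applying this to intervals with rational endpoints, we find a Borel set $E_0$ of full measure on which $f$ is injective. We may suppose that $0<\rho<\infty$ on $E_0$. For Borel $A\subset E_0$ we have $E_0\cap f^{-1}(f(A))=A$, so
$$
\int_A\rho\,dx=\mu(A)=\mu(f(A))=\int_A(\rho\circ f)\,|Df|\,dx.
$$
Thus $\rho=(\rho\circ f)|Df|$ on a set $E_1\subset E_0$ of full measure. Take $E:=\bigcap_{n\geq0}f^{-n}(E_1)$.
\eprf

Suppose from now on that $\mu$ is an aperiodic acip with zero entropy. Fix a Lebesgue point $x\in E$ of $\rho$ to which Lemma \ref{lem:window} applies, and put $\rho_0:=\rho(x)$. Fix a sequence of intervals $W\ni x$ which satisfy (\ref{eqn:mid}) and shrink to $x$, and write
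$$
W=B(p,7r),\qquad V:=B(p,2r),\qquad U:=B(p,r).
$$
The intervals, chains and times below all depend on the term of this sequence. The symbol $o(\cdot)$ refers to the limit $r\to0$ along it. The word \emph{bounded} and the constants $\eta>0$ are uniform along it. We discard finitely many terms, and pass to subsequences, when convenient.

Since $\int_W|\rho-\rho_0|=o(r)$, we have
\begin{equation}\label{eqn:flat}
\mu(A)=\rho_0|A|+o(r)\quad\mbox{uniformly over Borel sets $A\subset W$.}
\end{equation}
For the same reason there are sets $G\subset W\cap E$, with $|W\setminus G|=o(r)$, on which $\rho=\rho_0+o(1)$ uniformly. By (\ref{eqn:cobound}), uniformly in $y$ and $n$,
\begin{equation}\label{eqn:one}
|Df^n(y)|=1+o(1)\quad\mbox{if $y\in G$ and $f^n(y)\in G$.}
\end{equation}

\begin{lem}\label{lem:mult}
Let $T_0,\ldots,T_n$ be a chain with $T_n\subset V$. Every $T_j$ which meets $V$ is contained in $W$. For any $y\in T_0$, the multiplicity of the chain is at most the number of $j\in\{0,\ldots,n\}$ with $f^j(y)\in W$.
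\end{lem}
\beginpf
By invariance, $\mu(T_j)\leq\mu(V)=4\rho_0r+o(r)$. An interval which meets $V$ and is not contained in $W$ has measure at least $5\rho_0r-o(r)$. This proves the first claim.

Suppose $w\in T_{j_1}\cap\cdots\cap T_{j_k}$, with $j_1<\cdots<j_k$. The point $f^{n-j_k}(w)$ lies in $V$, and in $T_{j_l+n-j_k}$ for $l=1,\ldots,k$. These $k$ intervals are thus contained in $W$, and so are the corresponding iterates of $y$.
\eprf

Call a chain $T_0,\ldots,T_n$ (that is, a choice of one chain for each $W$) \emph{anchored} if it is diffeomorphic with bounded multiplicity, $T_0\subset W$, $T_n\subset V$, and there is a point $y\in T_0\cap G$ with
$$
f^n(y)\in G,\qquad\dist(f^n(y),\partial T_n)\geq\eta r.
$$

\begin{lem}\label{lem:isom}
For an anchored chain, the inverse $g:T_n\to T_0$ of $f^n$ satisfies
$$
\int_{T_n}\big||Dg|-1\big|=o(r).
$$
In particular $|g(A)|=|A|+o(r)$, uniformly over intervals $A\subset T_n$.
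\end{lem}
\beginpf
Fix $\theta\in(0,\eta)$ and let $T'$ consist of the points of $T_n$ at distance at least $\theta r$ from $\partial T_n$. By Lemma \ref{lem:koebe}, and (\ref{eqn:one}) at $y$, there is a constant $K=K(\theta)$ with $|Dg|\geq1/K$ on $T'$. Hence
$$
|T'\setminus(G\cap g^{-1}(G))|\leq(1+K)\,|W\setminus G|=o(r).
$$
On $G\cap g^{-1}(G)$ we have $|Dg|=1+o(1)$. As $\theta$ is arbitrary, it follows that $\int_{T_n}(1-|Dg|)^+=o(r)$. On the other hand $\mu(T_0)\leq\mu(T_n)$, so (\ref{eqn:flat}) gives
$$
\int_{T_n}(|Dg|-1)=|T_0|-|T_n|\leq o(r).
$$
The two estimates together prove the lemma.
\eprf

Let $\tau$ be the first return time to $U$, and let $d$ be the number of critical points.

\begin{lem}\label{lem:two}
There are two anchored chains $J_0^\pm,\ldots,J^\pm_{n^\pm}$, each beginning and ending inside $U$, such that
$$
J_0^-\cap J_0^+=\emptyset,\qquad\tau=n^\pm\mbox{ on }J_0^\pm,\qquad\dist(p,J_0^\pm)=o(r).
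$$
\end{lem}
\beginpf
For each $\zeta\in\Crit\cup\partial U$, mark the first of the points $f(\zeta),f^2(\zeta),\ldots$ to lie in $U$, if there is one. The marked points cut $U$ into at most $d+3$ open intervals $J$. Passing to a subsequence, we may suppose that their number is constant and that each ratio $|J|/r$ converges. Call $J$ \emph{large} if the limit is positive.

Let $J$ be large, with middle third $J'$. By Lemma \ref{lem:kac} and (\ref{eqn:flat}),
$$
\mu(f_U^{-1}(J'\cap G))=\rho_0|J|/3+o(r)>\mu(U\setminus G).
$$
So there is a $y\in U\cap G$ with $f_U(y)\in J'\cap G$. Put $n:=\tau(y)$, and let $J_0,\ldots,J_n=J$ be the chain with $f^j(y)\in J_j$.

Let $j<n$ and suppose that $J_{j+1},\ldots,J_{n-1}$ are disjoint from $U$. Then $J_j$ misses $\Crit\cup\partial U$, since $J$ contains no marked point. Hence $J_j$ is disjoint from $U$ if $j>0$, and is contained in $U$ if $j=0$. By downward induction, the chain is diffeomorphic and $\tau=n$ on $J_0$. The intervals $J_0,\ldots,J_{n-1}$ have different first entry times to $U$, so they are pairwise disjoint. The chain is therefore anchored, and $|J_0|=|J|+o(r)$ by Lemma \ref{lem:isom}.

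The intervals $J_0$ obtained from different large $J$ are disjoint, as $f_U(J_0)=J$. They thus fill $U$ up to a set of length $o(r)$. By (\ref{eqn:mid}), none of them contains $p$. Take for $J_0^-$ and $J_0^+$ the nearest ones to the left and to the right of $p$.
\eprf

In the next two lemmas, $J_0,\ldots,J_n$ is either of these two chains. For $0\leq t\leq r$, let $J_n(t)\subset V$ be the open interval obtained by lengthening $J_n$ by $t$ at each end, and let $J_0(t),\ldots,J_n(t)$ be the chain with $J_j(t)\supset J_j$.

\begin{lem}\label{lem:block}
Along a subsequence, there are a fixed critical point $c$, indices $i<n$ and numbers $t=o(r)$ such that $H:=J_i(t)$ has the following properties:
\begin{itemize}
\item $c$ is an endpoint of $H$, and $H\cap\Crit=\emptyset$;
\item $f^{n-i-1}$ maps $f(H)$ diffeomorphically onto $J_n(t)$ with bounded distortion.
\end{itemize}
\end{lem}
\beginpf
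Lemma \ref{lem:kac} gives $\sum_{j=1}^n\mu(J_0\cap f^{-j}(W))\leq\mu(W)$, and $\mu(W)/\mu(J_0)$ is bounded. So some point of $J_0$ visits $W$ a bounded number of times up to time $n$. By Lemma \ref{lem:mult}, the chain $(J_j(r))$ has multiplicity at most some constant $N$, and $J_0(r)\subset W$.

Let $t_j$ be the largest $t\in[0,r]$ for which $J_j(t),\ldots,J_n(t)$ is diffeomorphic. It exists because $J_k(t)=\bigcup_{t'<t}J_k(t')$ for $t>0$. We have
$$
0\leq t_0\leq t_1\leq\cdots\leq t_n=r.
$$
Suppose $t_j<t_{j+1}$. Then $J_j(r)$ contains a critical point, so there are at most $Nd$ such indices $j$. Moreover, an endpoint of $J_j(t_j)$ is critical. Otherwise $Df^{n-j}$ would not vanish on the closure of $J_j(t_j)$, and $t_j$ could be increased.

We claim that $t_0=o(r)$. The chain $(J_j(t_0))$ is anchored, by the same point $y$ as $(J_j)$. By Lemma \ref{lem:isom}, $J_0(t_0)$ extends $J_0$ by $t_0+o(r)$ at each end. If $t_0\geq\eta r$ along a subsequence, then $p\in J_0(t_0)$ for small $r$, because $\dist(p,J_0)=o(r)$. Then $f^n(p)\in W$ and $Df^n(p)\neq0$, contradicting (\ref{eqn:mid}).

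The numbers $t_j/r$ thus rise from $o(1)$ to $1$, taking at most $Nd+1$ values. Pass to a subsequence along which the number of values is constant and each value converges. Consider the largest value with limit zero, and let $i$ be the last index at which it is taken. Then $t:=t_i=o(r)$ and $t_{i+1}\geq\eta r$ for some $\eta>0$. So $H=J_i(t)$ has a critical endpoint, which we may take to be constant along the sequence. Lemma \ref{lem:koebe}, applied to the chain $J_{i+1}(t_{i+1}),\ldots,J_n(t_{i+1})$, bounds the distortion on $f(H)=J_{i+1}(t)$.
\eprf

\begin{lem}\label{lem:notstrict}
The critical point $c$ of Lemma \ref{lem:block} is not strictly tame.
\end{lem}
\beginpf
Cut $J_n$ into five equal parts. Let $M_n$ be the closure of the middle one, and $T_n$ the closure of the middle three. Let $M_j\subset T_j$ be their preimages in $J_j$ under $f^{n-j}$. By Lemma \ref{lem:isom},
\begin{equation}\label{eqn:sum}
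\sum_{j=0}^{n-1}\Delta(f,T_j,M_j)=\Delta(f^n,T_0,M_0)=o(1).
\end{equation}

We first show that $\max_j|T_j|\to0$. By Lemma \ref{lem:koebe}, $f^{n-j}$ has bounded distortion on $T_j$, uniformly in $j$. The same is then true of $f^j$ on $T_0$. Now $|T_0\setminus E|=o(|T_0|)$ and $f^j(E)\subset E$, so $|T_j\cap E|\geq|T_j|/2$ for all $j$ once $r$ is small. But $\mu(T_j)\leq\mu(U)\to0$, and Lebesgue measure on $E$ is absolutely continuous with respect to $\mu$. Hence $\max_j|T_j\cap E|\to0$, as required.

The chain has bounded multiplicity, so $\sum_j|T_j|$ is bounded. By Lemma \ref{lem:omega}, the terms of (\ref{eqn:sum}) with $j\neq i$ add up to at least $-o(1)$. Therefore $\Delta(f,T_i,M_i)\leq o(1)$.

The endpoints of $T_n$ and $M_n$ cut $J_n(t)$ into five pieces of comparable lengths. By Lemma \ref{lem:block}, the endpoints of $f(T_i)$ and $f(M_i)$ do the same to $f(H)$. In particular $|f(H)|=O(|T_{i+1}|)\to0$. Were $c$ strictly tame, Lemma \ref{lem:gain} would give $\Delta(f,T_i,M_i)\geq\kappa$ for a constant $\kappa>0$, a contradiction.
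\eprf

\noindent\emph{Proof of Proposition \ref{prop:entropy}:}
Apply Lemma \ref{lem:block} to each of the chains of Lemma \ref{lem:two} in turn, obtaining $c^\pm$, $i^\pm$, $t^\pm$ and $H^\pm$. By Lemma \ref{lem:notstrict} and admissibility, $c^-=c^+$, and this point $c$ is a turning point. The intervals $f(H^-)$ and $f(H^+)$ then have the common endpoint $f(c)$ and lie on the same side of it. Passing to a subsequence, and exchanging the signs if need be, we may suppose that
$$
f(H^-)\subset f(H^+)=:A.
$$
An iterate of $f$ maps $A$ onto $J^+_{n^+}(t^+)$. By invariance, (\ref{eqn:flat}) and Lemma \ref{lem:isom},
$$
\mu(A)\leq\mu\left(J^+_{n^+}(t^+)\right)=\mu(J_0^+)+o(r).
$$
On the other hand, the disjoint intervals $J_0^\pm\subset U$ are mapped into $A$ at the times $i^\pm+1\leq n^\pm$, which do not exceed their return times. Lemma \ref{lem:kac} gives
$$
\mu(A)\geq\mu(J_0^+)+\mu(J_0^-).
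$$
So $\mu(J_0^-)=o(r)$. This contradicts (\ref{eqn:flat}), since $|J_0^-|\geq2\eta r-o(r)$ by Lemma \ref{lem:isom}.
\eprf

\section{Lower bounds for the density}\label{sec:dens}

We now let $f$ and $\mu$ be as in Theorem \ref{thm:positive}, and denote the density by $\rho$. Extend $f$ affinely to $\R$, so that $|Df(x)-Df(x')|\leq C|x-x'|^\epsilon$ everywhere. As $\log|Df|$ is bounded above and $\chi>0$ almost everywhere, $\log|Df|$ is $\mu$-integrable.

Let $Y$ be the set of sequences $y=(y_0,y_1,\ldots)$ in $I$ with $f(y_{n+1})=y_n$, and let $\omu$ be the natural extension of $\mu$ to $Y$. Each coordinate $y_n$ has distribution $\mu$. Put $d_n(y):=|Df^n(y_n)|^{-1}$. By Birkhoff's theorem, $\frac1n\log d_n\to-\chi(y_0)<0$ almost everywhere, and consequently $\frac1n\log|Df(y_n)|\to0$. So
$$
\Sigma(y):=\sum_{n\geq1}\frac{d_n^\epsilon}{|Df(y_n)|}<\infty
$$
almost everywhere. For a bounded open interval $U$, set
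$$
Y_U:=\{y\in Y:y_0\in U,\ C(2|U|)^\epsilon\,\Sigma(y)\leq1/2\}.
$$
The sets $Y_U$, where $U$ has rational endpoints, cover almost all of $Y$. The next lemma is a version of the unstable manifold theorem of \cite{Le, Do}. We include the proof because $\mu$ need not be ergodic.

\begin{lem}\label{lem:unstable}
For $y\in Y_U$ and $n\geq0$, there is an inverse branch $g_n:U\to\R$ of $f^n$ with $g_n(y_0)=y_n$ and $d_n/2\leq|Dg_n|\leq2d_n$.
\end{lem}
\beginpf
Put $e_n:=C(2|U|d_n)^\epsilon/|Df(y_n)|$. Then $\sum e_n\leq1/2$, so $\prod(1-e_n)\geq1/2$ and $\prod(1+e_n)\leq2$. On $B_n:=B(y_n,2|U|d_n)$ we have $|Df/Df(y_n)-1|\leq e_n$. Hence $f$ is a diffeomorphism on $B_n$, and
$$
f(B_n)\supset B\left(y_{n-1},2|U|d_{n-1}(1-e_n)\right).
$$
Starting from the identity, we construct $g_n$ with
$$
\prod_{j=1}^n(1+e_j)^{-1}\leq\frac{|Dg_n|}{d_n}\leq\prod_{j=1}^n(1-e_j)^{-1}.
$$
The upper bound for $n-1$ shows that $g_{n-1}(U)\subset f(B_n)$, and $g_n:=(f_{|B_n})^{-1}\circ g_{n-1}$ then satisfies the bounds for $n$.
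\eprf

Call a Borel set $A\subset I$ \emph{invariant} if $I\cap f^{-1}(A)=A$.

\begin{lem}\label{lem:lower}
If $A$ is invariant and $J\subset U$ is an interval, then
$$
\mu(A\cap J)\geq\frac{|J|}{4|U|}\,\omu(\{y\in Y_U:y_0\in A\}).
$$
\end{lem}
\beginpf
Put $\kappa:=|J|/(4|U|)$ and fix $\theta>0$. Choose a continuous, compactly supported $\varphi\geq0$ within $\theta$ of $\rho1_A$ in $L^1(\R)$. Choose $\delta<1$ so that $\varphi$ oscillates by at most $\theta$ on intervals of length $\delta$.

Let $\Gamma_n$ be the set of inverse branches $g$ of $f^n$ on $U$ which have distortion at most $4$, and for which $g(U)$ meets $I$ and has length at most $\delta$. The intervals $g(U)$ are distinct components of $f^{-n}(U)$, so they are disjoint. For each of them $|g(J)|\geq\kappa|g(U)|$, whence
$$
\int_{g(J)}\varphi\geq\kappa\int_{g(U)}\varphi-\theta|g(U)|.
$$
Summing over $\Gamma_n$, and replacing $\varphi$ by $\rho1_A$ on both sides,
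$$
\mu(A\cap J)=\mu(A\cap f^{-n}(J))\geq\kappa\sum_{g\in\Gamma_n}\mu(A\cap g(U))-\theta(|I|+4).
$$
By Lemma \ref{lem:unstable}, the sum is at least $\omu(\{y\in Y_U:y_0\in A,\ 2|U|d_n\leq\delta\})$. Let $n\to\infty$, and then let $\theta\to0$.
\eprf

\begin{lem}\label{lem:components}
The measure $\mu$ is a finite or countable convex combination of ergodic acips, each with density bounded away from zero on some open interval.
\end{lem}
\beginpf
Suppose $\omu(Y_U)>0$. Say that an invariant set $A$ is \emph{seen} if $\omu(\{y\in Y_U:y_0\in A\})>0$. By Lemma \ref{lem:lower}, $\rho1_A$ is then bounded away from zero Lebesgue-almost everywhere on $U$. So exactly one of $A$ and $I\setminus A$ is seen. It follows that a countable intersection of seen sets is seen, and there is a seen set $A_U$ of least $\mu$-measure.

If $A\subset A_U$ is invariant, then $A$ or $A_U\setminus A$ is seen, and so has the measure of $A_U$. Thus the restriction of $\mu$ to $A_U$ is ergodic, and its density is bounded away from zero on $U$. Since $y_0\in A_U$ for almost every $y\in Y_U$, countably many of the sets $A_U$ cover a set of full measure.
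\eprf

We now spread the lower bound over the support. The argument adapts the treatment of one-sided neighbourhoods in \cite{Do}, Section 5. Compare the fact that mixing $C^1$ interval maps are topologically exact (\cite{Rt}).

\begin{lem}\label{lem:spread}
Suppose that $\mu$ is ergodic and that $\rho$ is bounded away from zero on an open interval $U$. Then the support $X$ of $\mu$ is a finite union of intervals, and $\rho$ is bounded away from zero almost everywhere on $X$.
\end{lem}
\beginpf
Call a non-degenerate interval $H$ \emph{heavy} if $\rho\geq a$ almost everywhere on $H$, for some $a>0$. Then $f(H)$ is heavy too. Indeed, it is non-degenerate because $\mu$ has no atoms, and for Borel $A\subset f(H)$,
$$
\mu(A)\geq a\,|H\cap f^{-1}(A)|\geq a\,|A|/\|Df\|_\infty.
$$
Choose $q\geq1$ with $f^q(U)\cap U\neq\emptyset$. For $0\leq j<q$, the set $\Omega_j:=\bigcup_{k\geq0}f^{j+kq}(U)$ is an increasing union of heavy intervals. By ergodicity $\bigcup_j\Omega_j$ has full measure, so $X=\bigcup_j\overline{\Omega_j}$ is a finite union of intervals.

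Say that a side (left or right) of a point $z$ is \emph{bad} if the short open intervals adjacent to $z$ on that side lie in $X$, but none of them is heavy. By compactness, it is enough to show that there are no bad sides. Let $Z$ be the set of points with a bad side, and suppose $Z\neq\emptyset$. It consists of endpoints of the $\Omega_j$, so it is finite.

For small $\delta$, let $N_\delta\subset X$ be the union of the adjacent open intervals of length $\delta$ on all bad sides. Then $X\setminus N_\delta$ is a finite union of points and heavy compact intervals, and so is its image. That image therefore misses $N_{\delta'}$ for some $\delta'\in(0,\delta)$; that is,
\begin{equation}\label{eqn:bad}
X\cap f^{-1}(N_{\delta'})\subset N_\delta.
\end{equation}
Since $f(X)=X$, letting $\delta\to0$ gives $Z\subset f(Z)$. So $f$ permutes $Z$. No point of $Z$ is critical, for an attracting periodic point has a neighbourhood of zero measure. Hence $f$ is injective near $Z$, and by (\ref{eqn:bad}) it permutes the bad sides.

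If $H$ is a short interval adjacent to $z\in Z$ on a bad side, (\ref{eqn:bad}) now gives $X\cap f^{-1}(f(H))=H$, so $\mu(f(H))=\mu(H)$. Let $m$ be the period of that side. Then $H$ and $f^m(H)$ are nested intervals in $X$ with the same measure, so they coincide. This holds for every short $H$, so $f^m$ is the identity on an interval of positive measure. That contradicts $\chi>0$.
\eprf

\noindent\emph{Proof of Theorem \ref{thm:positive}:}
Apply Lemma \ref{lem:spread} to each of the measures given by Lemma \ref{lem:components}. The function $\log|Df|$ is integrable with respect to each of them. By the lower bound on the density, it is Lebesgue-integrable on each support.
\eprf

\noindent\emph{Proof of Theorem \ref{thm:main}:}
Ruelle's inequality (\cite{Ru}) states that $h_\nu\leq\int\max(\chi,0)\,d\nu$ for every invariant probability measure $\nu$ of a $C^1$ map. If $\{\chi\leq0\}$ had positive measure, the normalised restriction of $\mu$ to it would be an aperiodic acip with zero entropy, contradicting Proposition \ref{prop:entropy}. So $\chi>0$ almost everywhere, and Theorem \ref{thm:positive} applies. The ergodic components have positive exponent, and they have positive entropy by Proposition \ref{prop:entropy}.

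Let $X$ be the support of a component. If $\intr X$ contained no turning point, some iterate of $f$ would map one of the intervals of $X$ increasingly into itself. Almost every point of that interval would then be periodic, which is impossible. Distinct components are mutually singular and have positive densities on their supports, so the interiors of the supports are disjoint. The number of components is therefore at most the number of turning points, and the remaining claims follow from Theorem \ref{thm:positive}.
\eprf

\section{Acips on Cantor sets}\label{sec:ex}

We finish by proving Theorem \ref{thm:examples}. The map $f_1$ will be infinitely renormalisable, with each renormalisation acting as a translation on most of its domain.

\subsection{A smooth example}

For $n\geq4$ define the following numbers and intervals; we add a subscript $n$ when it is needed:
$$
\theta:=2^{-n},\quad m:=2^{n^3},\quad s:=\theta/m,\quad b:=1-2\theta,\quad N:=b/s-1,
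$$
$$
Z:=[s+\theta s,\,2s-\theta s],\quad J:=[b+\theta^2,\,b+\theta-\theta^2],\quad K:=1-2^{-m}Z.
$$
Note that $N$ is an integer. Put $\lambda:=|K|/|J|$. Consider the continuous map from $[0,1]\setminus\intr J$ to $[0,1]$ which
\begin{itemize}
\item equals $2x$ on $[0,s]$, $x+s$ on $[s,b-s]$, and $1-x$ on $[1-s,1]$;
\item sends $[b-s,b]$ affinely onto $[b,b+\theta]$;
\item equals $\min K$ on $\partial J$, has slope $\lambda$ on $[b+\theta^2/2,\,b+\theta^2]$, and has slope $-2\lambda$ on $[b+\theta-\theta^2,\,b+\theta]$;
\item is affine on each of the two remaining intervals.
\end{itemize}
Its slopes are positive to the left of $J$, negative to the right, and at most $1/s$ in modulus. Round off its six corners by convolving, near each, with a fixed even smooth probability kernel rescaled to $[-w,w]$, where $w:=\theta s/4$. This changes the map only within $w$ of the corners. The resulting map $G_n$ has non-vanishing derivative, and $|D^kG_n|\leq C_kw^{-k}$ with $C_k$ independent of $n$.

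The $q:=N+m+2$ intervals
\begin{equation}\label{eqn:cycle}
K,\ 2^{-m}Z,\ \ldots,\ 2^{-1}Z,\ Z,\ Z+s,\ \ldots,\ Z+(N-1)s,\ J
\end{equation}
are pairwise disjoint and lie further than $w$ from the corners. The map $G_n$ sends each of them, except $J$, affinely onto the next. Let $A_n:[0,1]\to K$ and $a_n:[0,1]\to J$ be the increasing and the decreasing affine bijection, respectively. Then $G_n^{q-1}\circ A_n=a_n$.

Let $u_4$ and $v_4$ be the identity, and put $u_{n+1}:=u_n\circ a_n$ and $v_{n+1}:=v_n\circ A_n$. The intervals $I_n:=u_n([0,1])$ decrease to a point $c$. Define $f=f_1$ on $[0,1]$ by
$$
f:=v_n\circ G_n\circ u_n^{-1}\quad\mbox{on }I_n\setminus I_{n+1},\qquad\{f(c)\}:=\bigcap_nv_n([0,1]).
$$
At each endpoint of $J_n$, the maps $G_n$ and $A_n\circ G_{n+1}\circ a_n^{-1}$ are locally affine, with the same value and slope. So $f$ is continuous, and it is $C^\infty$ with non-zero derivative away from $c$.

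For $n\geq5$ we have $|I_n|\geq2^{-n^2}$ and $|Dv_n|\leq2^{-m_{n-1}}$. Hence, for $x\in I_n\setminus I_{n+1}$ and $k\geq1$,
\begin{equation}\label{eqn:small}
|D^kf(x)|\leq C_k\,2^{-m_{n-1}}(w_n|I_n|)^{-k}\leq C_k\,2^{2kn^3-m_{n-1}}.
\end{equation}
As $m_{n-1}=2^{(n-1)^3}$, all derivatives tend to zero at $c$, and $f$ is a $C^\infty$ unimodal map. For the same $x$ we have $|x-c|\geq\theta_{n+1}|I_{n+1}|\geq2^{-(n+2)^2}$. So (\ref{eqn:small}) also gives $|Df(x)|\leq\exp(-|x-c|^{-\alpha})$ near $c$, for every $\alpha$.

Put $\pi_n:=q_4\cdots q_{n-1}$, with $\pi_4:=1$. We claim that the maps $f^j\circ v_n$, $0\leq j<\pi_n$, are affine with pairwise disjoint images, and that the last of them is $u_n$. If this holds for $n$, then $f^{\pi_n}\circ v_n=v_n\circ G_n$ outside $J_n$, so
$$
f^{k\pi_n+j}\circ v_{n+1}=f^j\circ v_n\circ G_n^k\circ A_n\qquad(0\leq j<\pi_n,\ 0\leq k<q_n),
$$
and it holds for $n+1$. Call these images the intervals of \emph{level} $n$. They are mapped cyclically into one another, since $f(I_n)\subset v_n([0,1])$. Inside each of them, the intervals of level $n+1$ form an affine copy of (\ref{eqn:cycle}). The levels thus shrink down to a Cantor set $\Lambda$, on which $f$ is conjugate to an adding machine. Its unique invariant probability measure $\mu$ is ergodic, has zero entropy, and gives mass $1/\pi_n$ to each interval of level $n$.

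Call the copies of $Z,Z+s,\ldots,Z+(N-1)s$ \emph{regular}. Within an interval $T$ of level $n$, they carry a proportion $N/q\geq1-2\theta_n$ of the mass, and a proportion $N|Z|\geq1-5\theta_n$ of the length. In particular, each of them, $T'$ say, satisfies
$$
\frac{\mu(T')}{|T'|}\leq(1-5\theta_n)^{-1}\,\frac{\mu(T)}{|T|}.
$$
By the Borel--Cantelli lemma, $\mu$-almost every $x$ lies in regular intervals at all large levels. Since $\beta:=\prod_{n\geq4}(1-5\theta_n)>0$, the ratios $\mu(T)/|T|$ are then bounded over the intervals $T\ni x$ of all levels. Let $\Lambda_C$ be the set where they are bounded by $C$. For open $O$, cover $\Lambda_C\cap O$ by maximal intervals of the construction contained in $O$; this gives $\mu(\Lambda_C\cap O)\leq C|O|$. Thus $\mu$ is absolutely continuous. By Lemma \ref{lem:cobound} and Poincar\'e recurrence, $\chi=0$ almost everywhere.

Finally, $|\Lambda\cap(I_n\setminus I_{n+1})|\geq\beta|I_n|\geq\beta2^{-n^2}$. Together with (\ref{eqn:small}), this shows that $\int_\Lambda\log|Df|\,dx=-\infty$.

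\subsection{An example of Denjoy type}

Fix an irrational $\gamma$ and a large $k_0$. At each point $k\gamma$, $k\in\mathbb{Z}$, of the circle $\R/\mathbb{Z}$, insert an open gap $O_k$ of length
$$
l_k:=\frac1{(|k|+k_0)\log^2(|k|+k_0)},
$$
without shrinking the rest of the circle. The complement $\Lambda$ of the gaps is a Cantor set of Lebesgue measure one. The rotation by $\gamma$ induces a measure-preserving homeomorphism $g$ of $\Lambda$. Extend $g$ so that it maps $O_k$ onto $O_{k+1}$ with derivative $1+(l_{k+1}/l_k-1)\xi(t)$. Here $t\in(0,1)$ is the affine coordinate on $O_k$, and $\xi$ is a fixed smooth function with compact support in $(0,1)$ and integral one.

The extension is absolutely continuous, with derivative $1$ almost everywhere on $\Lambda$. For every $\epsilon<1$ we have $|l_{k+1}/l_k-1|=O(l_k^\epsilon)$. Hence $g$ is a $C^{1+\epsilon}$ diffeomorphism, with $Dg=1$ on $\Lambda$.

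Remove $O_1$ and identify what remains of the circle with an interval $[0,a]$. The gap $O_0$ splits it into compact intervals $L$, on the left, and $R$, on the right. Each is mapped increasingly into $[0,a]$ by $g$. Let $\sigma(x):=3a-x$ and set
$$
f_2:=g\mbox{ on }L,\qquad f_2:=\sigma\mbox{ on }R,\qquad f_2:=g\circ\sigma\mbox{ on }\sigma(R).
$$
This map increases on $L$, decreases on $R\cup\sigma(R)$, and takes values in $[0,3a)$. We can therefore extend it, smoothly on each of the four complementary intervals, to a $C^1$ unimodal map of $[-a,4a]$ whose critical point $c$ lies in $O_0$, with $f_2(x)=3a-\exp(-1/|x-c|)$ near $c$. It is $C^{1+\epsilon}$ for every $\epsilon<1$.

On the Cantor set $\Lambda\cup\sigma(\Lambda\cap R)$, the map $f_2$ is a bijection with $|Df_2|=1$. Normalised Lebesgue measure on this set is thus an acip with zero exponent. The first return map to $\Lambda$ is $g$, which is measurably isomorphic to the rotation, so the acip is ergodic with zero entropy. This completes the proof of Theorem \ref{thm:examples}.
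\eprf

\end{document}
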